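\documentclass[oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Optimal Small Ball Probabilities for Simple Random Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=X^{(1)}\otimes\cdots\otimes X^{(\ell)}$, where the $X^{(j)}\in\R^n$ are independent and have bounded marginal densities. We study the largest possible probability that the projection of $X$ onto an $m$-dimensional subspace has length at most $\eps\sqrt m$. For $m\le n^{\ell-1}$ we determine it for all $\eps$, up to a factor $C^\ell$ in the radius. For $m=\kappa n^{\ell-1}$ with $\kappa\ge1$ we prove the bound $(C^\ell\eps)^\kappa$, with a logarithmic factor when $\kappa>n-1$, and this is optimal for every integer $\kappa$. For every $m$ the exact power of $\eps$ is $\lceil m/n^{\ell-1}\rceil$. These results strengthen a theorem of Hu and Paouris.
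\end{abstract}

\maketitle

\section{Introduction}

Many algorithms for latent variable models recover the parameters by writing a tensor as a sum of simple tensors. The smoothed analysis of these algorithms \cite{BCMV,ADM} comes down to bounding the probability that a simple random tensor falls close to a given subspace. Concentration inequalities for such tensors \cite{V,BKW} give bounds that do not tend to zero with the distance, so small ball estimates are needed. In this paper we find how these estimates depend on the dimension of the subspace.

Fix $n_1\le\dots\le n_\ell$ and put
\[
N=n_1\cdots n_\ell,\qquad N_j=n_{j+1}\cdots n_\ell,\qquad N_\ell=1,\qquad N_{\ell+1}=0.
\]
We identify $\R^{n_1}\otimes\cdots\otimes\R^{n_\ell}$ with the Euclidean space $\R^N$ and write $\Pi_F$ for the orthogonal projection onto a subspace $F$. Throughout, $m=\dim F\ge1$ and
\[
\kappa=m/N_1,\qquad K=\lceil\kappa\rceil .
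\]
The letters $c,C$ denote positive constants, which are universal unless we say otherwise.

Let $X^{(j)}\in\R^{n_j}$ be independent, with independent coordinates whose densities are at most $M$. Hu and Paouris \cite[Theorem 1.1]{HP} proved that for all $z_j\in\R^{n_j}$ and $0<\eps<e^{-c\ell}$,
\begin{multline}\label{HP}
\PP\Big(\big\|\Pi_F\otimes_{j=1}^\ell(X^{(j)}-z_j)\big\|_2\le\frac{\eps\sqrt m}{(CM)^\ell}\Big)\\
\le\min\Big\{m,C^\ell\log\frac1\eps\Big\}\frac{\eps}{(\ell-1)!}\Big(C\log\frac1\eps\Big)^{\ell-1}.
\end{multline}
They proved a similar bound for isotropic log-concave vectors. For $m\le n_1=\dots=n_\ell$ they gave an example with probability at least of order $\eps(\log\frac1\eps)^{\ell-2}$.

We work under one hypothesis that covers both classes. A random vector has \emph{$M$-bounded marginals} if its orthogonal projection onto every subspace of dimension $d\ge1$ has a density bounded by $M^d$. Vectors with independent coordinates of density at most $M$ have $\sqrt2M$-bounded marginals, and isotropic log-concave vectors have $C$-bounded marginals (\textsc{Theorem} \ref{marg}). Define
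\[
p_m(\eps)=\sup\PP\big(\|\Pi_F(X^{(1)}\otimes\cdots\otimes X^{(\ell)})\|_2\le\eps\sqrt m\big),
\]
where the supremum is over all $F$ of dimension $m$ and all independent $X^{(j)}\in\R^{n_j}$ with $1$-bounded marginals. By scaling and translation, independent vectors with $M$-bounded marginals satisfy
\[
\PP\Big(\big\|\Pi_F\otimes_{j=1}^\ell(X^{(j)}-z_j)\big\|_2\le M^{-\ell}\eps\sqrt m\Big)\le p_m(\eps).
\]
Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and put $\Phi_s(\eps)=\PP(U_1\cdots U_s\le\eps)$. Thus
\[
\Phi_s(\eps)=\eps\sum_{i=0}^{s-1}\frac1{i!}\Big(\log\frac1\eps\Big)^i\quad(0<\eps\le1),\qquad \Phi_s(\eps)=1\quad(\eps\ge1).
\]
For $\eps\le e^{-2s}$ the sum is at most twice its last term. Our first main result determines $p_m$ when $\kappa\le1$.

\begin{theorem}\label{small}
Let $1\le m\le N_1$. Define $s\in\{1,\dots,\ell\}$ by $N_{s+1}<m\le N_s$, and put
\[
\Lambda=\log\frac{em}{m-N_{s+1}},\qquad\Psi_m(\eps)=\min\{\Phi_{s+1}(\eps),\,\Lambda\Phi_s(\eps)\}.
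\]
Then for every $\eps>0$,
\[
\Psi_m(C^{-\ell}\eps)\le p_m(\eps)\le\Psi_m(C^\ell\eps).
\]
\end{theorem}

For example, let all $n_j$ equal $n$, and let $2n^{k-1}\le m\le n^k$ with $1\le k\le\ell-1$. Then for $\eps\le e^{-2\ell}$ the function $\Psi_m(\eps)$ is within a universal factor of
\[
\frac{\eps}{(\ell-1-k)!}\Big(\log\frac1\eps\Big)^{\ell-1-k}.
\]
Each factor $n$ in the dimension removes one logarithm. Our second main result shows that once the logarithms are gone, the power of $\eps$ starts to grow.

\begin{theorem}\label{large}
Let $N_1\le m\le N$ and $\nu=1+\#\{j\ge2:n_j=K\}$. Then for every $\eps>0$,
\[
\Phi_\nu(\eps^{K})\le p_m(\eps)\le\Phi_\nu\big((C^\ell\eps)^\kappa\big).
\]
In particular, $\eps^{\lceil\kappa\rceil}\le p_m(\eps)\le(C^\ell\eps)^\kappa$ if $\kappa\le n_2-1$.
\end{theorem}

The two sides match for every integer $\kappa$. The lower bounds in both theorems come from coordinate subspaces and uniform distributions on cubes (Appendix \ref{A}), so the estimates are optimal also under the hypotheses of \cite{HP}. Both upper bounds are at most $\Phi_\ell(C^\ell\eps)$. Hence the minimum in \eqref{HP} can be deleted for every $m$.

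When $\kappa$ is not an integer, it is the lower bound in \textsc{Theorem} \ref{large} that has the right exponent.

\begin{theorem}\label{asym}
\textup{(a)} For fixed $n_1,\dots,n_\ell$ and $1\le m\le N$, we have $p_m(\eps)=\eps^{K+o(1)}$ as $\eps\to0$.

\textup{(b)} Suppose that all $n_j$ equal $n\ge2$. Put $r=m-(K-1)n^{\ell-1}$ and
\[
\beta_0=\ell-1-\lceil\log_nr\rceil,\qquad
\beta=\begin{cases}\beta_0&\text{if }K<n,\\ \beta_0+\ell-1&\text{if }K=n.\end{cases}
\]
For every $F$ of dimension $m$ there is a constant $C_F$ such that all independent $X^{(j)}$ with $1$-bounded marginals satisfy
\[
\PP\big(\|\Pi_F\otimes_{j=1}^\ell X^{(j)}\|_2\le\eps\big)\le C_F\,\eps^K\Big(\log\frac1\eps\Big)^\beta,\qquad0<\eps<\tfrac12 .
\]
This order is attained by a coordinate subspace of dimension $m$ and uniform distributions on $[-1,1]^n$.
\end{theorem}

Unlike the first two theorems, \textsc{Theorem} \ref{asym} gives no control of the constants. For non-integer $\kappa>1$ we do not determine $p_m$ up to a factor $C^\ell$ in the radius.

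The upper bounds are proved by reduction to $G=G^{(1)}\otimes\cdots\otimes G^{(\ell)}$, where the $G^{(j)}\in\R^{n_j}$ are independent standard Gaussian vectors. \textsc{Theorem} \ref{large} rests on the following sharp inequality.

\begin{theorem}\label{det}
Let $\Theta$ be the tensor product of independent uniform unit vectors in $\R^{n_1},\dots,\R^{n_\ell}$. For every positive definite matrix $B$ on $\R^N$,
\begin{equation}\label{detineq}
\E\langle B\Theta,\Theta\rangle^{-n_1/2}\le(\det B)^{-n_1/(2N)}.
\end{equation}
Consequently, with $R=\prod_{j\ge2}\|G^{(j)}\|_2$, we have for every $F$ and $t>0$
\begin{equation}\label{laplace}
\E\exp\big(-\tfrac t2\norm{\Pi_FG}_2^2\big)\le\E(1+tR^2)^{-\kappa/2}.
\end{equation}
If $\kappa$ is an integer, equality holds for $F=\R^\kappa\otimes\R^{n_2}\otimes\cdots\otimes\R^{n_\ell}$.
\end{theorem}

\section{Background and Related Results}

\subsection{Motivation}
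The algorithms in \cite{BCMV,ADM} need a matrix whose columns are independent simple random tensors to be well conditioned. Its smallest singular value is controlled by the distances from each column to the span of the others. Given the other columns, such a distance has the form $\norm{\Pi_FX}_2$, and little is known about $F$ except its dimension. This is why one asks for the worst case over all $F$ of dimension $m$.

\subsection{Preliminaries}
The first statement below is due to Livshyts, Paouris and Pivovarov \cite{LPP}, who sharpened a result of Rudelson and Vershynin \cite{RV}. The second is the slicing theorem of Klartag and Lehec \cite{KL}, applied to the marginals.

\begin{theorem}\label{marg}
A vector with independent coordinates of density at most $M$ has $\sqrt2M$-bounded marginals. An isotropic log-concave vector has $C$-bounded marginals.
\end{theorem}

Let $Y=Y^{(1)}\otimes\cdots\otimes Y^{(\ell)}$, where the $Y^{(j)}$ are independent and uniform on $[-1,1]^{n_j}$. These vectors have $1$-bounded marginals.

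The remaining results of this subsection are used only for \textsc{Theorem} \ref{asym}. By \cite[Theorem 1.3]{HP}, among tensor products of independent vectors with independent coordinates of density at most $1$, the tensor $2^{-\ell}Y$ gives the largest probability to every symmetric convex body. Exhausting a cylinder by such bodies, we get
\begin{equation}\label{cube}
\PP(\norm{\Pi_FG}_2\le\eps)\le\PP(\norm{\Pi_FY}_2\le2^\ell\eps).
\end{equation}

\begin{theorem}[Demailly--Koll\'ar {\cite[Theorem 0.2]{DK}}]\label{DK}
Let $\varphi_t\to\varphi$ in $L^1_{\rm loc}(\CC^d)$, all these functions being plurisubharmonic. Suppose that $e^{-2q_0\varphi}$ is integrable near a compact set, and let $0<q<q_0$. Then $e^{-2q\varphi_t}\to e^{-2q\varphi}$ in $L^1$ on a neighborhood of that set.
\end{theorem}

\begin{theorem}\label{RC}
Let $f\not\equiv0$ be a real-analytic map with values in a Euclidean space, defined near $x\in\R^d$, and let $q>0$. If its holomorphic extension has $\norm f_2^{-2q}$ integrable near $x$ in $\CC^d$, then $\norm f_2^{-q}$ is integrable near $x$ in $\R^d$.
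\end{theorem}

This is a standard consequence of Hironaka's theorem \cite{Hi}; compare \cite{Sa}. In the charts of a resolution defined over $\R$, the function $\norm f_2$ is comparable to $\prod|y_i|^{a_i}$ and the Jacobian to $\prod|y_i|^{b_i}$. Complex integrability forces $qa_i<b_i+1$, which is the condition for real integrability.

We also use the basic properties of semialgebraic sets \cite{BCR}. Sets defined from them by first-order formulas are semialgebraic. The members of a semialgebraic family have a bounded number of components. A point in the closure of a semialgebraic set is $\gamma(0)$ for a real-analytic curve with $\gamma(t)$ in the set for small $t>0$.

\subsection{Related Results}
Let all $n_j$ equal $n$. Anari et al.\ \cite{ADM}, improving on \cite{BCMV}, proved an estimate that also covers discrete distributions. For bounded densities it applies to radii below $(c/\sqrt n)^\ell$, and the power of the radius is $(n-(n^\ell-m)^{1/\ell})/\ell$. This power is at most $\kappa/\ell$, and it is about $\kappa/\ell^2$ when $m\ll n^\ell$. A version for symmetric tensors is in \cite{BCPV}. For centered subgaussian coordinates of unit variance, the inequalities of \cite{V,BKW} give the bound $Ce^{-c_\ell\kappa}$ at radius $\sqrt m/2$, where $c_\ell$ depends on $\ell$ and the subgaussian norm. \textsc{Theorem} \ref{large} has both the natural scale $\sqrt m$ and the power $\kappa$. For two Gaussian factors, a bound of order $\eps\log\frac1\eps$ for a fixed direction appears in \cite{BK}.

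Some ingredients of our proofs are known. \textsc{Lemma} \ref{bus} comes from a limiting case of Busemann's random simplex inequality \cite{Bu}. \textsc{Lemma} \ref{trace} follows the factor-by-factor conditioning of \cite{HP}. Passing to leading monomials, as in Section \ref{sec5}, is the idea behind the footprint bound in coding theory \cite{GH} and behind estimates for log canonical thresholds \cite{dFEM}. Reading asymptotics from a polyhedron is the method of Varchenko \cite{Va}, and averaging over shifted matchings is a standard argument for partite hypergraphs (see \cite{AH}).

\section{Gaussian Dominance}

\begin{lemma}\label{one}
If $X\in\R^n$ has $1$-bounded marginals and $X'=\sqrt{8\pi}X$, then for every positive semidefinite $B$,
\[
\E\exp\big(-\tfrac12\langle BX',X'\rangle\big)\le\det(I+B)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the eigenvalues of $B$ and $x_i$ the coordinates of $X'$ in an orthonormal eigenbasis. Put $\mu_i=\max\{\lambda_i,1\}$ and $q_i=\min\{\lambda_i,1\}$. By convexity,
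\[
e^{-\lambda_ix_i^2/2}\le1-q_i+q_ie^{-\mu_ix_i^2/2}.
\]
For every set $S$ of indices, the bound on the marginal density gives
\[
\E\prod_{i\in S}e^{-\mu_ix_i^2/2}\le\prod_{i\in S}\frac1{2\sqrt{\mu_i}}.
\]
Expanding the product over $i$, we bound the expectation in the lemma by $\prod_i(1-q_i+q_i/(2\sqrt{\mu_i}))$. The $i$-th factor is $1-\lambda_i/2$ if $\lambda_i\le1$ and $1/(2\sqrt{\lambda_i})$ otherwise. In both cases it is at most $(1+\lambda_i)^{-1/2}$.
\end{proof}

\begin{corollary}
Let $X=(8\pi)^{\ell/2}\otimes_{j=1}^\ell X^{(j)}$, where the $X^{(j)}$ are independent with $1$-bounded marginals. For all $\rho,t>0$,
\begin{align}
\PP(\norm{\Pi_FX}_2\le\rho)&\le e^{t\rho^2/2}\,\E\exp\big(-\tfrac t2\norm{\Pi_FG}_2^2\big),\label{T1}\\
\PP(\norm{\Pi_FX}_2\le\rho)&\le e\int_0^\infty e^{-x}\,\PP\big(\norm{\Pi_FG}_2\le\rho\sqrt x\big)\,dx.\label{T2}
\end{align}
\end{corollary}

\begin{proof}
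The right side in \textsc{Lemma} \ref{one} is the value of the left side for a standard Gaussian vector. Given the other factors, $\norm{\Pi_FX}_2^2$ is a positive semidefinite quadratic form in $X^{(j)}$. So replacing $\sqrt{8\pi}X^{(j)}$ by $G^{(j)}$, one $j$ at a time, does not decrease $\E\exp(-\frac t2\norm{\Pi_FX}_2^2)$. Markov's inequality gives \eqref{T1}, and \eqref{T2} is the case $t=2/\rho^2$.
\end{proof}

\section{Anti-concentration of Gaussian Simple Random Tensors}

Let $g\in\R^n$ be standard Gaussian, and let $\lambda_i\ge0$ with $\sum\lambda_i=1$. Markov's inequality for the Laplace transform gives, for $u>0$,
\begin{equation}\label{chi}
\PP\big(\norm g_2^2\le nu^2/e\big)\le u^n,\qquad\PP\Big(\sum\lambda_ig_i^2\le u^2/e\Big)\le u.
\end{equation}

\subsection{The determinant inequality}

\begin{proof}[Proof of \textsc{Theorem} \ref{det}]
We use induction on $\ell$. For $\ell=1$, \eqref{detineq} is an equality, namely the formula for the volume of an ellipsoid in polar coordinates.

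Let $\ell\ge2$. Write $B=(B_{ik})_{i,k\le n_1}$ with blocks of size $N_1$, and let $S_1,\dots,S_{n_1}$ be its successive Schur complements. Thus $\det B=\prod_i\det S_i$ and
\[
\langle S_iy,y\rangle=\min\Big\{\langle Bv,v\rangle:\ v=e_i\otimes y+\sum_{k<i}e_k\otimes y_k,\ y_k\in\R^{N_1}\Big\}.
\]
For $y\ne0$ consider the $n_1\times n_1$ matrix $B_y=(\langle B_{ik}y,y\rangle)$. Its $i$-th scalar Schur complement is the same minimum, with the $y_k$ restricted to multiples of $y$. Hence
\[
\det B_y\ge\prod_{i=1}^{n_1}\langle S_iy,y\rangle .
\]
Write $\Theta=\theta\otimes\Theta'$. Integrating over $\theta$ and using H\"older's inequality,
\[
\E\langle B\Theta,\Theta\rangle^{-n_1/2}=\E(\det B_{\Theta'})^{-1/2}
\le\prod_{i=1}^{n_1}\big(\E\langle S_i\Theta',\Theta'\rangle^{-n_1/2}\big)^{1/n_1}.
\]
Since $n_1\le n_2$, the $i$-th factor is at most $(\E\langle S_i\Theta',\Theta'\rangle^{-n_2/2})^{1/n_2}$. By induction this is at most $(\det S_i)^{-1/(2N_1)}$, and \eqref{detineq} follows.

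Now write $G=\|G^{(1)}\|_2R\,\Theta$, with the three terms independent. Integrating over $\|G^{(1)}\|_2$ turns the left side of \eqref{laplace} into $\E\langle(I+tR^2\Pi_F)\Theta,\Theta\rangle^{-n_1/2}$. Apply \eqref{detineq} for fixed $R$. For the subspace in the last assertion, $\norm{\Pi_FG}_2^2$ is $R^2$ times an independent $\chi^2_\kappa$ variable, which gives equality.
\end{proof}

\subsection{Contracting one factor}
In the rest of this section all operators are positive semidefinite. For $A$ on $\R^n\otimes\mathcal H$ and $w\in\R^n$, the \emph{contraction} $A[w]$ is the operator on $\mathcal H$ given by
\[
\langle A[w]y,y\rangle=\langle A(w\otimes y),w\otimes y\rangle .
\]
The \emph{marginal} of $A$ on $\R^n$ is the operator with quadratic form $w\mapsto\tr A[w]$. It has the same trace as $A$. We use these notions for any factor of a tensor product. If $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of $A$ and $b\ge0$ is real, put
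\[
\tau_b(A)=\sum_{i>b}\lambda_i=\min\{\tr A(I-P):P\text{ an orthogonal projection of rank}\le b\}.
\]

The first lemma loses one logarithm for each additional factor.

\begin{lemma}\label{trace}
Let $A\ne0$ act on a product of $s\ge1$ spaces, and let $G'$ be the tensor product of independent standard Gaussian vectors in them. Then for $\eps>0$,
\[
\PP\big(\langle AG',G'\rangle\le e^{-s}\eps^2\tr A\big)\le\Phi_s(\eps).
\]
\end{lemma}

\begin{proof}
Apply the second bound in \eqref{chi} to the marginal of $A$ on the first factor. It shows that $(e\tr A[g]/\tr A)^{1/2}$ stochastically dominates $U_1$. Condition on $g$ and use induction, together with $\Phi_s(\eps)=\E\Phi_{s-1}(\eps/U_1)$.
\end{proof}

To avoid these losses we have to follow the spectrum of $A[g]$, and not only its trace. We do this by choosing a basis inside the set of bad directions.

\begin{lemma}\label{bus}
Let $n\ge2$, and let $\Omega\subset S^{n-1}$ be closed, with normalized measure $p>0$. There is an $n\times n$ matrix $W$ with columns in $\Omega$ whose two smallest singular values $\sigma_1\le\sigma_2$ satisfy $\sigma_1^2\ge p^2/e$ and $\sigma_2^2\ge p/e$.
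\end{lemma}

\begin{proof}
For a convex body $L$ let $\Delta(L)=\max_{x_i\in L}|\det(x_1,\dots,x_n)|$. Steiner symmetrization about a hyperplane through the origin does not increase $\Delta$. Indeed, if the points $(y_i,t_i)$ lie in the symmetral, then $(y_i,c_i\pm t_i)\in L$ for suitable $c_i$, and
\[
2\det\big((y_i,t_i)_i\big)=\det\big((y_i,c_i+t_i)_i\big)-\det\big((y_i,c_i-t_i)_i\big).
\]
A sequence of symmetrals converges to a centered ball, so $\Delta(L)\ge\vol L/\vol B_2^n$. Take $L=\operatorname{conv}(\Omega\cup-\Omega)$, whose volume is at least $p\vol B_2^n$. By multilinearity of the determinant, there is a matrix $W$ with columns in $\Omega$ and $|\det W|\ge p$.

Since $\sum\sigma_i^2=n$, the arithmetic-geometric mean inequality gives $\prod_{i>k}\sigma_i^2\le e^k$. Hence $\sigma_k^{2k}\ge p^2e^{-k}$. Take $k=1,2$.
\end{proof}

Let $A$ act on $\R^n\otimes\mathcal H$, and let $W$ have columns $w_1,\dots,w_n$. The operator $(W\otimes I)^TA(W\otimes I)$ has diagonal blocks $A[w_i]$, and it has the same eigenvalues as $A^{1/2}(WW^T\otimes I)A^{1/2}$. Using block diagonal projections in the definition of $\tau_b$, we obtain
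\begin{equation}\label{pinch}
\sum_{i=1}^n\tau_{b/n}(A[w_i])\ge\tau_b\big(A^{1/2}(WW^T\otimes I)A^{1/2}\big).
\end{equation}
Below, $\theta$ is uniform on the unit sphere of the factor being contracted.

\begin{lemma}\label{lin}
Suppose $\tau_b(A)>0$. For every factor of dimension $n\ge2$ and every $u>0$,
\[
\PP\Big(n\,\tau_{b/n}(A[\theta])\le\frac{u^2}e\,\tau_b(A)\Big)\le u.
\]
\end{lemma}

\begin{proof}
The event is a closed subset of the sphere. If its measure $p$ is positive, take $W$ from \textsc{Lemma} \ref{bus}. The left side of \eqref{pinch} is at most $u^2\tau_b(A)/e$, and the right side is at least $p^2\tau_b(A)/e$.
\end{proof}

The next lemma shows that for a well-chosen factor, $u^2$ can be replaced by $u$ at the price of a smaller index.

\begin{lemma}\label{quad}
Let $h\ge1$ be an integer and $\eta=h/(2\ell)$. Let $A$ act on a product of at least $h$ and at most $\ell$ spaces, and let $P_i$ be the product of the $i$ largest of their dimensions. Suppose that $\tau_b(A)>0$ and
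\begin{equation}\label{room}
\lfloor b\rfloor+1\ge2\binom{\ell}{h-1}P_{h-1}.
\end{equation}
Then there is a factor, of dimension $n\ge2$ and depending measurably on $A$, such that for every $u>0$,
\[
\PP\Big(n\,\tau_{\eta b/(2n)}(A[\theta])\le\frac{\eta u}{2e}\,\tau_b(A)\Big)\le u.
\]
\end{lemma}

\begin{proof}
Put $\tau=\tau_b(A)$ and $b'=\lfloor b\rfloor+1$. Form $A'$ by replacing each eigenvalue $\lambda$ of $A$ with $\min\{\lambda,\tau/b'\}$. If the $b'$-th eigenvalue is lowered, the first $b'$ eigenvalues of $A'$ add up to $\tau$. If it is not, then $\tau_b(A')=\tau$. So $\tr A'\ge\tau$, and $\omega=A'/\tr A'$ satisfies
\[
\tr\omega=1,\qquad\norm\omega_{\rm op}\le1/b',\qquad\tau\omega\preceq A.
\]

We claim that some marginal of $\omega$ has operator norm at most $1-\eta$. Suppose not. In each factor choose an orthonormal basis whose first vector is a top eigenvector of the marginal. The diagonal of $\omega$ in the product basis is a probability distribution on multi-indices, with atoms at most $1/b'$. The expected number of entries different from $1$ is less than $\ell\eta=h/2$. So the multi-indices with at most $h-1$ such entries have total mass greater than $1/2$. There are at most $\binom\ell{h-1}P_{h-1}$ of them, which contradicts \eqref{room}.

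Take the first factor with such a marginal. Its dimension $n$ is at least $2$. Suppose the event in the lemma has probability $p>0$. Take $W$ from \textsc{Lemma} \ref{bus}, and let $v$ be a unit eigenvector of $WW^T$ for its smallest eigenvalue. Then $WW^T\succeq\frac pe(I-vv^T)$. The operator
\[
S=\omega^{1/2}\big((I-vv^T)\otimes I\big)\omega^{1/2}
\]
has trace at least $\eta$ and norm at most $1/b'$, so $\tau_{\eta b/2}(S)\ge\eta/2$. Applying \eqref{pinch} to $\omega$ gives
\[
\frac{\eta u}{2e}\,\tau\ge\sum_{i=1}^n\tau_{\eta b/(2n)}(A[w_i])\ge\tau\sum_{i=1}^n\tau_{\eta b/(2n)}(\omega[w_i])\ge\tau\cdot\frac pe\cdot\frac\eta2 .
\]
Hence $p\le u$.
\end{proof}

\subsection{Choosing the order of the contractions}

\begin{proposition}\label{gauss}
In the notation of \textsc{Theorem} \ref{small}, for every $\eps>0$,
\[
\PP\big(\norm{\Pi_FG}_2\le\eps\sqrt m\big)\le C^\ell\Lambda\Phi_s(\eps).
\]
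\end{proposition}

\begin{proof}
Put $k=\ell-s$ and $a=N_{s+1}$. Starting from $A=\Pi_F$, we will contract $k$ factors with their Gaussian vectors. Each factor is chosen using only the vectors already revealed. We will show that the final operator $A_*$ satisfies
\begin{equation}\label{goal}
\E(\tr A_*)^{-1/2}\le C^\ell\Lambda m^{-1/2}.
\end{equation}
This is enough. Given the revealed vectors, the other $s$ vectors are independent standard Gaussians, and $\norm{\Pi_FG}_2^2$ is the quadratic form of $A_*$ at their tensor product. By \textsc{Lemma} \ref{trace} and \eqref{B1}, the probability in question is therefore at most
\[
\E\Phi_s\big(e^{s/2}\eps\sqrt{m/\tr A_*}\big)\le e^{s/2}\big(1+\E\sqrt{m/\tr A_*}\big)\Phi_s(\eps).
\]
If $k=0$, then \eqref{goal} is trivial. Let $k\ge1$. Then $n_{s+1},\dots,n_\ell\ge2$, and $a$ is the product of the $k-1$ largest dimensions.

\emph{The procedure.} Number the steps backwards, $i=k,k-1,\dots,1$. Divide them into consecutive stages, where a stage that begins at step $i_0$ has length
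\[
h=\max\big\{1,\lfloor i_0^2/(36\ell)\rfloor\big\}.
\]
If $h\ge2$, then $h\le i_0/36$, so every step $i$ of the stage satisfies $i>h$. In particular the last stage is $\{1\}$. Every step $i$ of a stage of length $h$ satisfies $h\ge i^2/(72\ell)$.

Each stage $J$ carries a fixed weight $\alpha_J$ and an index $b_J$ that changes with time. The last stage has weight $1/(\ell\Lambda)$ and initial index $a$. Any other stage, of length $h$, has weight $h/\ell$ and initial index $a/2$. These weights add up to less than $1$. We give the remaining weight to an additional empty stage with index $0$. We follow the quantity
\[
Z=\prod_J\tau_{b_J}(A)^{\alpha_J}\le\tr A .
\]
Its initial value is at least $\frac m2\big(\frac{m-a}m\big)^{1/(\ell\Lambda)}\ge\frac m{2e}$.

At a step that belongs to a stage $J_0$ of length $h$, choose the factor given by \textsc{Lemma} \ref{quad} for $b=b_{J_0}$. Let $n$ be its dimension and $g$ its Gaussian vector. Replace $A$ by $A[g]$, replace $b_{J_0}$ by $\eta b_{J_0}/(2n)$, where $\eta=h/(2\ell)$, and replace every other $b_J$ by $b_J/n$. By \textsc{Lemmas} \ref{lin} and \ref{quad}, all the $\tau_{b_J}(A)$ stay positive almost surely.

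\emph{Condition \eqref{room} holds at each step.} Before step $i$, exactly $k-i$ factors have been contracted. Let $Q$ be the product of their dimensions, and let $P_0,P_1,\dots$ refer to the remaining factors. Then $QP_{i-1}\le a$, and the $i$ largest remaining dimensions are at least $2$. If $i=1$, the index in use is $b=a/Q\ge1$. If $i\ge2$ and $h=1$, it is $b=a/(2Q)\ge P_{i-1}/2\ge1$. In both cases \eqref{room} holds.

Now let $h\ge2$, and let the stage begin at $i_0$. At most $h-1$ of its steps have been made, and $i\ge i_0-h+1$. Hence
\[
b\ge\frac{P_{i-1}}2\Big(\frac h{4\ell}\Big)^{h-1}\ge2^{i_0-2h}\Big(\frac h{4\ell}\Big)^{h-1}P_{h-1}.
\]
Since $16ex^2\le2^{6\sqrt x}$ for $x\ge1$, we also have
\[
2\binom\ell{h-1}\Big(\frac{4\ell}h\Big)^{h-1}2^{2h}\le\Big(\frac{16e\ell^2}{h^2}\Big)^h\le2^{6\sqrt{h\ell}}\le2^{i_0}.
\]
These two inequalities give \eqref{room}.

\emph{The cost of one step.} Condition on the past, write $g=\norm g_2\theta$, and use primes for the values after the step. Then
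\[
\frac{Z'}Z=\frac{\norm g_2^2}n\prod_J\xi_J^{\alpha_J},\qquad\xi_J=\frac{n\,\tau_{b_J'}(A[\theta])}{\tau_{b_J}(A)}.
\]
Put $\alpha=\alpha_{J_0}$, $V_{J_0}=\eta/(2e\xi_{J_0})$, and $V_J=(e\xi_J)^{-1/2}$ for $J\ne J_0$. \textsc{Lemmas} \ref{lin} and \ref{quad} say that $\PP(V_J\ge1/u)\le u$ for every $J$. Hence $\E V_J^q\le1/(1-q)$ for $0<q<1$. We have
\[
\prod_J\xi_J^{-\alpha_J/2}=\sqrt e\,\Big(\frac2\eta\Big)^{\alpha/2}\,V_{J_0}^{\alpha/2}\prod_{J\ne J_0}V_J^{\alpha_J}.
\]
The exponents of the $V_J$ add up to $q=1-\alpha/2<1$. By H\"older's inequality, the product of these powers has expectation at most $2/\alpha$. Moreover $(2/\eta)^{\alpha/2}\le(2/\eta)^\eta\le2$, because $\alpha\le2\eta\le1$. Finally, $\norm g_2$ is independent of $\theta$, and $\E(\sqrt n/\norm g_2)\le2\sqrt e$ by \eqref{chi}, since $n\ge2$. Thus the conditional expectation of $(Z'/Z)^{-1/2}$ is at most $8e/\alpha$.

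At step $i\ge2$ we have $1/\alpha\le72\ell^2/i^2$. At step $1$ the same bound holds with an extra factor $\Lambda$. Therefore
\[
\E(\tr A_*)^{-1/2}\le\sqrt{\frac{2e}m}\,\Lambda\,(576e)^k\Big(\frac{\ell^k}{k!}\Big)^2 .
\]
Since $\ell^k/k!\le e^\ell$, this proves \eqref{goal}.
\end{proof}

\section{Proof of \textsc{Theorem} \ref{asym}}\label{sec5}

We prove the upper bounds here and the lower bounds in Appendix \ref{A}. Constants in this section are not universal. A bound of the form $C\eps^q(1+|\log\eps|)^\beta$, valid for all $\eps>0$, keeps its form under \eqref{cube} and \eqref{T2}. So it suffices to treat the tensor $Y$.

Put $d=n_1+\dots+n_\ell$. We regard the elements of $F$ as multilinear forms in $x=(x^{(1)},\dots,x^{(\ell)})\in\R^d$. A multi-index $\bi$ corresponds to the monomial $x^\bi=\prod_jx^{(j)}_{i_j}$. Order the $d$ variables, and order the monomials lexicographically. Gaussian elimination gives a set $D$ of $m$ multi-indices and a basis $(f_\bi)_{\bi\in D}$ of $F$ in which $f_\bi$ has leading term $x^\bi$.

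\begin{lemma}\label{foot}
Let the $d$ coordinates of $x$ be independent and uniform on the unit ball of $\R$, or of $\CC$. Then
\[
\PP\big(|f_\bi(x)|\le\eps\text{ for all }\bi\in D\big)\le\PP\big(|x^\bi|\le\eps\text{ for all }\bi\in D\big).
\]
\end{lemma}

\begin{proof}
Go through the variables, starting from the most significant. At a variable $y$, write each current polynomial as $yh_\bi+r_\bi$, where $h_\bi,r_\bi$ do not involve $y$. If $h_\bi\not\equiv0$, replace the polynomial by $yh_\bi$. Given the other variables, the old constraints confine $y$ to a ball of radius $\eps/\max|h_\bi|$. The new constraints on $y$ define the centered ball of that radius, and the other constraints are unchanged. So the probability does not decrease. At the end only the leading terms remain.
\end{proof}

\subsection{The exponent}
Call a set of multi-indices a \emph{matching} if its members differ pairwise in every entry. For $t\in\prod_j\mathbb Z_{n_j}$, the multi-indices $(a+t_1,\dots,a+t_\ell)$ with $1\le a\le n_1$ form a matching. On average over $t$, exactly $n_1m/N=\kappa$ of them lie in $D$. Hence $D$ contains a matching of size $K$, and in the complex case the right side in \textsc{Lemma} \ref{foot} is at most $\Phi_\ell(\eps^2)^K$.

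For an $m\times N$ matrix $T$ write $T(x)=T(x^{(1)}\otimes\cdots\otimes x^{(\ell)})$. Let $\mathcal T$ be the compact set of real $T$ with orthonormal rows. The preceding bound and homogeneity show that
\begin{equation}\label{lct}
\norm{T(z)}_2^{-2q}\text{ is locally integrable on }\CC^d\qquad(T\in\mathcal T,\ 0<q<K).
\end{equation}
To prove (a), we need a bound that is uniform in $T\in\mathcal T$ for the volume of
\[
S(T,\eps)=\{x\in[-1,1]^d:\norm{T(x)}_2\le\eps\}.
\]

We first replace volume by a semialgebraic notion. Call $\rho\in(0,1]^d$ \emph{admissible} for $S\subset[-1,1]^d$ if there is an open interval of length $\rho_1$ such that $(\rho_2,\dots,\rho_d)$ is admissible for the fiber of $S$ over each $x_1$ in it. For $d=0$, admissibility means that $S$ is nonempty. If $\rho$ is admissible, then $\vol S\ge\prod\rho_i$. Conversely, for $S$ in a fixed semialgebraic family,
\begin{equation}\label{tree}
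\vol S\le C\sum_\rho\rho_1\cdots\rho_d,
\end{equation}
where the sum is over admissible $\rho$ whose entries are powers of $2$. This follows from Fubini's theorem and induction on $d$. Indeed, the set of $x_1$ whose fiber admits a given $(\rho_2,\dots,\rho_d)$ is a union of boundedly many intervals. If it has positive length, that length is at most $C\rho_1$ for a dyadic $\rho_1$ that makes $\rho$ admissible.

Fix a rational $q\in(0,K)$. Let $\mathcal Y$ be the semialgebraic set of pairs $(T,\eps)\in\mathcal T\times(0,1)$ for which $S(T,\eps)$ has an admissible $\rho$ with $\prod\rho_i\ge\eps^q$. We claim that $\eps$ is bounded away from zero on $\mathcal Y$. At most $(j+1)^d$ dyadic tuples have product $2^{-j}$. So the claim and \eqref{tree} give
\[
\sup_{T\in\mathcal T}\vol S(T,\eps)\le C\eps^q\Big(\log\frac1\eps\Big)^d
\]
for small $\eps$. Letting $q\to K$ then gives the upper bound in (a).

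Suppose the claim fails. Then there is a real-analytic curve $(T_t,\eps_t)$ that lies in $\mathcal Y$ for small $t>0$, with $T_0\in\mathcal T$ and $\eps_0=0$. Choose $q'\in(q,K)$. Since $\eps_t\le Ct$,
\[
\int_{[-1,1]^d}\norm{T_t(x)}_2^{-q'}dx\ge\eps_t^{q-q'}\ge ct^{q-q'}.
\]
Choose positive integers $a,b$ with $1-(q'-q)\le aq'/b<1$, and put $f(t,x)=t^a\,T_t(x)^{\otimes b}$. Then
\[
\norm f_2^{-q'/b}=|t|^{-aq'/b}\norm{T_t(x)}_2^{-q'}
\]
is not integrable on any real neighborhood of $\{0\}\times[-1,1]^d$. On the other hand, $\log\norm{T_t(z)}_2\to\log\norm{T_0(z)}_2$ in $L^1_{\rm loc}(\CC^d)$ as $t\to0$ in $\CC$. By \eqref{lct} and \textsc{Theorem} \ref{DK}, the integrals of $\norm{T_t(z)}_2^{-2q'}$ over a complex neighborhood of the cube are bounded for small complex $t$. Since $2aq'/b<2$, the function $\norm f_2^{-2q'/b}$ is integrable on a complex neighborhood of $\{0\}\times[-1,1]^d$. By compactness of the cube, this contradicts \textsc{Theorem} \ref{RC}.

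\subsection{The power of the logarithm}
Now let all $n_j$ equal $n\ge2$. For $u=(u_i^{(j)})\in\R^d$ put $u(\bi)=\sum_ju^{(j)}_{i_j}$ and $\Sigma(u)=\sum_{i,j}u_i^{(j)}$. Consider the polyhedron
\[
\mathcal Q=\{u\ge0:u(\bi)\ge1\text{ for all }\bi\in D\}.
\]
Let $\mu$ be the minimum of $\Sigma$ on $\mathcal Q$, let $\mathcal P$ be the compact face where it is attained, and let $\delta=\dim\mathcal P$. With $y=\log\frac1\eps$, the substitution $|x_i^{(j)}|=\exp(-yu_i^{(j)})$ gives, in the real case,
\begin{equation}\label{newton}
\PP\big(|x^\bi|\le\eps\text{ for all }\bi\in D\big)=y^d\int_{\mathcal Q}e^{-y\Sigma(u)}du\asymp\eps^\mu y^\delta\qquad(\eps\to0).
\end{equation}
For the last relation, note that $\mathcal Q\cap\{\Sigma\le\mu+w\}$ has volume $O(w^d)$ for $w\ge1$, and volume of order $w^{d-\delta}$ for $w\le1$. Indeed, it lies within distance $Cw$ of $\mathcal P$ by Hoffman's error bound for linear inequalities \cite{Ho}, and it contains $(1-cw)\mathcal P+cw\mathcal B$ for a fixed ball $\mathcal B\subset\mathcal Q$.

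Since $|\langle f_\bi,Y\rangle|\le\norm{f_\bi}_2\norm{\Pi_FY}_2$, the upper bound in (b) follows from \textsc{Lemma} \ref{foot}, \eqref{newton} and the next lemma.

\begin{lemma}\label{face}
We have $\mu\ge K$. If $\mu=K$, then $\delta\le\beta$.
\end{lemma}

\begin{proof}
A matching of size $K$ in $D$ gives $\mu\ge K$. Suppose $\mu=K$, and let $L\subset\CC^d$ be the complex span of $\mathcal P-\mathcal P$. Choose any bijections $\sigma_j:\mathbb Z_n\to\{1,\dots,n\}$. For $t\in\mathbb Z_n^\ell$ consider the matching
\[
\bi_a=\big(\sigma_1(a+t_1),\dots,\sigma_\ell(a+t_\ell)\big),\qquad a\in\mathbb Z_n.
\]
We have $\sum_au(\bi_a)=\Sigma(u)$, so at most $K$ of its members lie in $D$. The average number is $K-1+r/n^{\ell-1}$. Hence exactly $K$ members lie in $D$ for a proportion at least $r/n^{\ell-1}>0$ of all $t$. For such $t$, every $u\in\mathcal P$ satisfies $u(\bi_a)=\mathbf 1_D(\bi_a)$ for all $a$. So $v(\bi_a)=0$ for $v\in L$.

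Let $\zeta$ be a primitive $n$-th root of unity, and define linear functionals on $L$ by $\phi_j(v)=\sum_a\zeta^av^{(j)}_{\sigma_j(a)}$. For each of the above $t$ we obtain
\begin{equation}\label{rel}
\sum_{j=1}^\ell\zeta^{-t_j}\phi_j=0 .
\end{equation}
Choose among the $\phi_j$ a basis of their span, and let $\gamma$ be its size. Once the other $t_j$ are fixed, \eqref{rel} determines the $t_j$ that belong to this basis. Thus $r/n^{\ell-1}\le n^{-\gamma}$, which means $\gamma\le\beta_0$.

It remains to bound the dimension of the common kernel of the $\phi_j$. Let $v$ lie in it. Replace one $\sigma_j$ by an arbitrary bijection $\sigma$, keeping the others. The relation \eqref{rel} for the new bijections gives $\sum_a\zeta^av^{(j)}_{\sigma(a)}=0$. Comparing two bijections that differ by a transposition, we see that all entries of $v^{(j)}$ equal one number $c_j$. Since $\Sigma(v)=0$, we have $\sum_jc_j=0$, so the kernel has dimension at most $\ell-1$.

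If $K<n$, one of the matchings above has a member $\bi\notin D$ with $u(\bi)=0$ on $\mathcal P$. Then $u^{(j)}_{i_j}=0$ on $\mathcal P$ for every $j$, so all $c_j$ vanish and the kernel is trivial.
\end{proof}

\section{Proof of \textsc{Theorems} \ref{small} and \ref{large}}

The lower bounds are in Appendix \ref{A}.

\begin{proof}[Proof of the upper bound in \textsc{Theorem} \ref{small}]
\textsc{Proposition} \ref{gauss}, \eqref{T2} and \eqref{B1} give
\begin{equation}\label{first}
p_m(\eps)\le C^\ell\Lambda\Phi_s(\eps).
\end{equation}
We show that also $p_m(\eps)\le C^\ell\Phi_{s+1}(\eps)$. Put $a=N_{s+1}$. If $m\ge2a$, then $\Lambda\le2$, and this follows from \eqref{first}. If $m<2a$, passing to an $a$-dimensional subspace of $F$ gives $p_m(\eps)\le p_a(\sqrt2\eps)$. Since $N_{s+2}\le a/2$, the bound \eqref{first} in dimension $a$ gives $p_a\le2C^\ell\Phi_{s+1}$.

Thus $p_m\le\min\{1,C^\ell\Psi_m\}$. By \eqref{B2}, the factor $C^\ell$ can be moved into the argument of $\Psi_m$.
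\end{proof}

\begin{proof}[Proof of the upper bound in \textsc{Theorem} \ref{large}]
Apply \eqref{T1} and \eqref{laplace} with $\rho=\eps\sqrt m$ and $t=1/(\eps^2N_1)$. By \eqref{chi}, the variable $\|G^{(j)}\|_2/\sqrt{n_j}$ stochastically dominates $e^{-1/2}U_j^{1/n_j}$. Hence
\begin{align*}
p_m\big((8\pi)^{-\ell/2}\eps\big)&\le e^{\kappa/2}\,\E\min\Big\{1,\big(\eps\sqrt{N_1}/R\big)^\kappa\Big\}\\
&\le e^{\kappa/2}\,\PP\Big(U_1\prod_{j\ge2}U_j^{\kappa/n_j}\le e^{(\ell-1)\kappa/2}\eps^\kappa\Big).
\end{align*}
For the $\nu-1$ indices $j\ge2$ with $n_j=K$, use $U_j^{\kappa/n_j}\ge U_j$. The other indices have $n_j\ge\kappa+1$, so that
\[
\E U_j^{-\kappa/n_j}=\frac{n_j}{n_j-\kappa}\le1+\kappa\le e^\kappa .
\]
Conditioning on these other $U_j$ and using \eqref{B1}, we get
\[
p_m\big((8\pi)^{-\ell/2}\eps\big)\le\min\big\{1,e^{3\ell\kappa/2}\Phi_\nu(\eps^\kappa)\big\}\le\Phi_\nu\big((e^{5\ell}\eps)^\kappa\big).
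\]
The last step uses \eqref{B2}, $\nu\le\ell$ and $\kappa\ge1$.
\end{proof}

\appendix

\section{}\label{A}

Here we prove the lower bounds. In each example the tensor is $Y$, and $F$ is the coordinate subspace given by a set $D$ of $m$ multi-indices. Since $\norm{\Pi_FY}_2\le\sqrt m$, we have $p_m(\eps)=1$ for $\eps\ge1$. So let $\eps<1$.

\emph{\textsc{Theorem} \ref{small}.} The example extends that of \cite[Appendix A]{HP}. If $m=1$, the probability is exactly $\Phi_\ell(\eps)$. Otherwise put $a=N_{s+1}$. Choose $D\subset\{i_1=\dots=i_s=1\}$ containing all $a$ such multi-indices with $i_{s+1}=1$. With $U_j=|Y_1^{(j)}|$,
\[
\norm{\Pi_FY}_2^2\le(U_1\cdots U_s)^2\big(aU_{s+1}^2+m-a\big).
\]
Put $\lambda=(\Lambda-1)/2$, so that $m-a=me^{-2\lambda}$. Then
\[
p_m(\sqrt2\eps)\ge P:=\PP\big(U_1\cdots U_s\max\{U_{s+1},e^{-\lambda}\}\le\eps\big).
\]
If $e^{-\lambda}\le\eps$, then $P=\Phi_{s+1}(\eps)$. Otherwise $\lambda<\log\frac1\eps$, and the formula for $\Phi_s$ gives
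\[
P\ge\int_0^{\lambda/2}e^{-x}\Phi_s(\eps e^x)\,dx\ge2^{-s}\lambda\Phi_s(\eps).
\]
Also $P\ge\Phi_s(\eps)$ and $\max\{1,\lambda\}\ge\Lambda/3$. Thus $P\ge2^{-s}\Psi_m(\eps)/3$ in all cases. Since $\Psi_m(\eps)<1$, \eqref{B2} shows that this is at least $\Psi_m(C^{-\ell}\eps)$.

\emph{\textsc{Theorems} \ref{large} and \ref{asym}(a).} Choose any $D\subset\{i_1\le K\}$. Then
\[
\norm{\Pi_FY}_2\le\sqrt m\,\max_{i\le K}|Y_i^{(1)}|\prod_{j\ge2:\,n_j=K}\|Y^{(j)}\|_\infty .
\]
The $K$-th powers of the $\nu$ random factors on the right are independent and uniform on $[0,1]$. Hence $p_m(\eps)\ge\Phi_\nu(\eps^K)\ge\eps^K$.

\emph{\textsc{Theorem} \ref{asym}(b).} Let $D$ consist of all multi-indices with $i_1<K$, together with $r$ multi-indices with $i_1=K$ and $i_2=\dots=i_{\beta_0+1}=1$. This is possible because $r\le n^{\ell-1-\beta_0}$. The point with $u_i^{(1)}=1$ for $i\le K$ and all other entries zero lies in $\mathcal Q$. So $\mu=K$ and this point lies in $\mathcal P$.

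It stays in $\mathcal P$ if we move a small amount from $u_K^{(1)}$ to $u_1^{(j)}$, for any $2\le j\le\beta_0+1$. If $K=n$, we may also subtract a small amount from every entry of $u^{(1)}$ and add it to every entry of $u^{(j)}$, for any $j\ge2$. These $\beta$ directions are linearly independent. Hence $\delta=\beta$ by \textsc{Lemma} \ref{face}, and \eqref{newton} gives the claimed order.

\section{}\label{B}

\begin{lemma}
For $s\ge1$, $L\ge1$ and $x>0$,
\begin{gather}
\Phi_s(Lx)\le L\Phi_s(x),\label{B1}\\
\min\{1,L\Phi_s(x)\}\le\Phi_s(e^{2s}L^2x).\label{B2}
\end{gather}
Inequality \eqref{B2} also holds for $\Psi_m$, with $e^{2s+2}$ in place of $e^{2s}$.
\end{lemma}

\begin{proof}
The function $\Phi_s(x)/x$ is nonincreasing, which gives \eqref{B1}. For $x\le e^{-2s}$,
\[
x\Phi_s'(x)=\frac{x}{(s-1)!}\Big(\log\frac1x\Big)^{s-1}\ge\frac12\Phi_s(x),
\]
so $\Phi_s(x)/\sqrt x$ is nondecreasing on that interval. If $L^2x\le e^{-2s}$, it follows that $L\Phi_s(x)\le\Phi_s(L^2x)$. Otherwise the right side of \eqref{B2} equals $1$. For $\Psi_m$, apply \eqref{B2} to both terms of the minimum and use $\Lambda\ge1$.
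\end{proof}

\end{document}
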